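# Uniform recovery at the oracle rate for every structured sparsity model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider random isolated measurements from an arbitrary isotropic distribution $F$ on $\mathbb C^n$. Least squares on a known support $S$ is stable from about $\Lambda(S,F)\ln|S|$ measurements, where $\Lambda(S,F)$ is the largest energy that a measurement vector can place on $S$. We prove that one draw of $O(\Lambda\ln\Lambda\ln n)$ measurements is a near-isometry on all supports with $\Lambda(S,F)\le\Lambda\le n$ simultaneously. Both logarithms are needed. A polynomial-time decoder then recovers every signal carried by these supports, with the noise sensitivity of the oracle. It requires no random signs, no global incoherence and no description of the sparsity model. In contrast, $\ell^1$ minimization can require order $\Lambda^2$ measurements, and order $\Lambda^{3/2}$ with any fixed weights. We also determine, up to two logarithms, the cost of a restricted isometry under optimal variable density sampling, for every orthonormal system and every family of supports.

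## 1 Introduction

### 1.1 Motivations

In imaging and function approximation, measurement vectors are seldom flat and supports are seldom arbitrary. The number of samples should depend on how the two interact. Adcock, Boyer and Brugiapaglia [ABB] proposed as a benchmark the least-squares estimator that is told the support $S$. This oracle is stable with probability $1-\varepsilon$ when
$$m\gtrsim\Lambda(S,F)\ln(2|S|/\varepsilon),\qquad \Lambda(S,F)=\sup_a\|a_S\|_2^2,\tag{1}$$
where $a$ ranges over the possible measurement vectors.

They showed that basis pursuit nearly matches (1), with four restrictions. The signal is fixed before sampling. Its signs are random. The coherence outside $S$ has to be controlled. Finally, their error bound amplifies the noise by $\sqrt{|S|}$.

For isolated measurements and for Cartesian lines, we remove all four restrictions. The price is one logarithm and a different decoder.

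### 1.2 Comparison with existing results

The restricted isometry property (RIP) is well understood for flat orthogonal matrices and plain sparsity $s$. Following [RV, Bou, HR], Burstein, Iosevich and Krause [BIK] recently proved that $O(s\ln(2s)\ln(2en/s))$ random rows suffice. This matches the lower bound of [BLLMR].

Beyond that case, uniform guarantees have been obtained one model at a time. Examples are variable density sampling [KW], weighted sparsity [RW, BDJR], lower sets [CDTW] and sparsity in levels [LA]. These proofs enclose the model in a single weighted $\ell^1$ ball, which can lose a factor such as the number of levels.

For an arbitrary family of supports, the quantity in (1) appears in [EST, ACD]. Without further structural hypotheses, it is multiplied there by a covering entropy or by the logarithm of the number of supports. This factor can be of order $s\ln n$.

Abstract RIP bounds in terms of the type or uniform convexity of a norm are given in [GMPT, JL]. Applied to the norm used below, they can be expected to yield a version of our first theorem with higher powers of $\ln n$. We know of no place where this has been done.

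### 1.3 Contributions

- Theorem 3.1 and Corollary 3.2 give the RIP at the oracle rate for every model and every isotropic ensemble. The number of supports plays no role.
- Theorem 3.3 gives an efficient decoder with uniform, stable and robust guarantees. Proposition 3.4 shows that weighted basis pursuit cannot replace it.
- Theorem 4.1 gives necessary and sufficient conditions for the RIP under variable density sampling, matching up to two logarithms.

General blocks of measurements, which [ABB] also treats, are not covered. Proposition 3.5 shows that our bound is false for them.

Several ingredients come from earlier work. The idea of attacking the RIP by an entropic descent is due to [BIK], and we claim no originality for the flat case. Covering numbers were derived from online mistake bounds in [Zh]. Stopping a chain at a fixed relative accuracy comes from [Bou, HR]. The main new step is to drive the descent by a self-normalized potential, of a kind used in probability [PKL] and online learning [KKW]. This lets the argument adapt to the measurement vectors that it visits, so that no weights need to be chosen in advance.

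### 1.4 Organization of the paper

Section 2 describes the setting, and Section 3 states the main results. Sampling densities are optimized in Section 4, and applications follow in Section 5. The proofs are in Appendices A–C.

## 2 Setting

### 2.1 Notation

We write $[n]=\{1,\dots,n\}$. The vector $x_S$ equals $x$ on $S$ and vanishes elsewhere. Products and square roots of vectors are taken entrywise. The letters $c,C$ denote positive universal constants, and $\lesssim$ hides such a constant.

### 2.2 Sampling strategy

Let $a\sim F$ be a random vector with values in a set $\mathcal A\subset\mathbb C^n$. The sensing matrix $A$ has rows $a_i^*/\sqrt m$, where $a_1,\dots,a_m$ are independent copies of $a$. We call $F$ *isotropic* if $\mathbb E\,aa^*=\mathrm{Id}$.

The main example comes from an orthonormal system $\varphi_1,\dots,\varphi_n$ in $L^2(\mu)$. Draw a point $t$ with density $\pi$ and set
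$$a^*=\pi(t)^{-1/2}\big(\varphi_1(t),\dots,\varphi_n(t)\big).\tag{2}$$
This is isotropic if $\pi>0$ wherever some $\varphi_j$ is nonzero. When $\mu$ is counting measure on $[n]$, it describes variable density sampling of a unitary matrix.

### 2.3 Two local quantities

**Definition 2.1.** For $S\subset[n]$ and $x\in\mathbb C^n$, let
$$\Lambda(S,F)=\sup_{a\in\mathcal A}\|a_S\|_2^2,\qquad N_F(x)=\sup_\nu\sum_{j=1}^n|x_j|\Big(\int|a_j|^2\,d\nu(a)\Big)^{1/2},$$
where $\nu$ ranges over the finitely supported probability measures on $\mathcal A$. We call $S$ *$\Lambda$-admissible* if $\Lambda(S,F)\le\Lambda$.

The functional $N_F$ is a seminorm, possibly taking the value $\infty$. It satisfies $|a^*x|\le N_F(x)$ on $\mathcal A$, and it is the $\ell^1$ norm when all entries have modulus one.

Define the convex set of fractional supports
$$W_\Lambda=\Big\{w\in[0,1]^n:\ \sum_jw_j|a_j|^2\le\Lambda\ \text{ for all }a\in\mathcal A\Big\}.$$
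The Cauchy–Schwarz inequality gives
$$N_F(\sqrt w\,u)\le\sqrt\Lambda\,\|u\|_2\qquad(w\in W_\Lambda).\tag{3}$$
In particular, $N_F(x)\le\sqrt\Lambda\|x\|_2$ whenever $x$ has $\Lambda$-admissible support. Norms built from convex sets of weights appear as regularizers in [MMP].

### 2.4 Recovery technique

Given data $y$ and a parameter $\Lambda$, start from $x^0=0$ and repeat:

1. Set $z=x^t+A^*(y-Ax^t)$.
2. Find $w\in W_\Lambda$ maximizing $\sum_jw_j|z_j|^2$.
3. Set $x^{t+1}=z_T$, where $T=\{j:w_j\ge1/2\}$.

For a subsampled unitary matrix, step 2 is a linear program with $n$ variables and $3n$ constraints. Continuous sampling is reduced to the finite case in Section 5.3.

For flat rows and integer $\Lambda$, this is iterative hard thresholding [BD], up to ties. Model-based versions of that algorithm [BCDH, HIS] need exact or approximate projections onto the model. Here the linear program depends only on the measurement ensemble.

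## 3 Main results

### 3.1 A simultaneous oracle inequality

The first theorem makes no assumption on $F$.

**Theorem 3.1.** Let $\Lambda\ge1$ and $\delta,\varepsilon\in(0,1)$, and suppose that
$$m\ge C\delta^{-2}\Lambda\Big[\ln\frac2\delta\,\ln\frac{2\Lambda}\delta\,\ln\frac{2n\Lambda}\delta+\ln\frac1\varepsilon\Big].\tag{4}$$
Then, with probability at least $1-\varepsilon$, every $x$ with $N_F(x)<\infty$ satisfies
$$\big|\|Ax\|_2^2-\mathbb E|a^*x|^2\big|\le\delta\max\big\{\mathbb E|a^*x|^2,\ N_F(x)^2/\Lambda\big\}.$$

The proof is in Appendix A. Combining the theorem with (3) gives the RIP.

**Corollary 3.2.** If $F$ is isotropic and (4) holds, then with probability at least $1-\varepsilon$,
$$(1-\delta)\|x\|_2^2\le\|Ax\|_2^2\le(1+\delta)\|x\|_2^2$$
for all $x$ with $\Lambda$-admissible support.

### 3.2 Stable and robust recovery

**Theorem 3.3.** Let $F$ be isotropic, let $\Lambda\ge1$, and suppose that
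$$m\ge C\Lambda\big[\ln(2\Lambda)\ln(2n\Lambda)+\ln(1/\varepsilon)\big].\tag{5}$$
With probability at least $1-\varepsilon$, the following holds for all $x\in\mathbb C^n$, all $e\in\mathbb C^m$ and all $\Lambda$-admissible $S$. The iterates of Section 2.4 with $y=Ax+e$ satisfy
$$\|x^t-x\|_2\le2^{-t}\|x\|_2+7\|e\|_2+9\|x_{S^c}\|_2+\frac{5N_F(x_{S^c})}{\sqrt\Lambda}.\tag{6}$$

One may take the largest $\Lambda$ allowed by (5). The decoder then uses no information about the signal or the noise level.

If $e=0$ and $x$ has admissible support, then $T$ contains that support once $2^{-t}\|x\|_2$ is smaller than every nonzero $|x_j|$. The proof shows that $A$ is injective on vectors supported in $T$. Least squares on $T$ therefore returns $x$ exactly.

### 3.3 How sharp are these bounds?

For the Walsh–Hadamard matrix, $\Lambda(S,F)=|S|$. With $s=\sqrt n$ and fewer than $cs\ln s\ln n$ random rows, the kernel contains a nonzero $s$-sparse vector with probability tending to one [BLLMR]. Hence neither logarithm in (5) can be removed, whatever the decoder.

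The next result explains the change of decoder. It also shows that the random sign assumption cannot be dropped from the oracle-type theorems of [ABB].

**Proposition 3.4.** For each large power of two $s$, there is an isotropic distribution on $\mathbb R^n$, $n=2s^5$, with the following properties.

1. If $m<s^2/4$, basis pursuit fails on some vector with $s$-admissible support.
2. For any positive weights fixed before sampling, if $m<s^{3/2}/4$, weighted basis pursuit fails on some such vector.

Each statement holds with probability tending to one as $s\to\infty$.

For a random block $B$ with $\mathbb E B^*B=\mathrm{Id}$, the oracle quantity of [ABB] is $\sup_B\|B_S\|_{2\to2}^2$. The block analogue of Corollary 3.2 would need only $O(\ln n)$ blocks when this quantity is bounded. That analogue is false.

**Proposition 3.5.** For $n=4^\ell$ with $\ell$ even, there is an isotropic distribution of blocks with the following property. With probability tending to one, $m\le\ell^2/8$ independent blocks have a common nonzero kernel vector whose support $S$ satisfies $\sup_B\|B_S\|_{2\to2}^2\le2$.

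## 4 Deriving an optimal sampling strategy

Consider the setting (2), and write $f_x=\sum_jx_j\varphi_j$. A *model* is any family $\mathcal S$ of nonempty supports. We discard indices that belong to none of them. Let $\Sigma$ be the set of vectors supported in a member of $\mathcal S$, and put
$$K(t)=\max_{S\in\mathcal S}\sum_{j\in S}|\varphi_j(t)|^2,\qquad\kappa=\int K\,d\mu.$$
The density $\pi=K/\kappa$ is the Christoffel density of the model, as used in [EST, ACD]. It makes every $S\in\mathcal S$ $\kappa$-admissible. Theorem 3.3 therefore recovers the whole model from $O(\kappa\ln(2\kappa)\ln(2n\kappa))$ samples.

Another density might do better by ignoring a region where the signals have little energy. For $\alpha\in(0,1]$, define
$$\kappa_\alpha=\inf\Big\{\int_GK\,d\mu:\ \int_G|f_x|^2d\mu\ge\alpha\|x\|_2^2\ \text{ for all }x\in\Sigma\Big\},$$
where $G$ ranges over measurable sets. Up to logarithms, ignoring such a region is the only possible improvement.

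**Theorem 4.1.** For every orthonormal system and every model, the following hold.

1. Let $0<\delta<\alpha\le1$. There is a density for which (4), with $\Lambda=\kappa_\alpha+1$, implies
$$(\alpha-\delta)\|x\|_2^2\le\|Ax\|_2^2\le(1+\delta)\|x\|_2^2\quad\text{on }\Sigma$$
with probability at least $1-\varepsilon$.
2. If some density gives $\alpha\|x\|_2^2\le\|Ax\|_2^2\le2\|x\|_2^2$ on $\Sigma$ with probability at least $1-\varepsilon$, then $m\ge\frac12\kappa_{\alpha(1-\varepsilon)}$.

## 5 Applications

### 5.1 Isolated Fourier–Haar measurements

Let $\phi$ be the discrete Fourier–Haar matrix, and let $j(k)$ be the dyadic band of frequency $k$. Band $j$ has at most $2^{j+1}$ frequencies. For a wavelet $i$ at level $l$, [AHR, Lemma 1] gives
$$|\phi_{ki}|^2\lesssim2^{-j(k)-|j(k)-l|}.$$
Consider supports with at most $s_l$ indices at level $l$, and put $s=\sum_ls_l$. The density proposed in [ABB],
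$$\pi_k\propto2^{-j(k)}\sum_l2^{-|j(k)-l|}s_l,$$
has normalizing constant at most $6s$. All these supports are therefore $Cs$-admissible, and $O(s\ln(2s)\ln n)$ samples give (6) for all of them. No assumption on the signs and no lower bound on the $s_l$ is needed.

### 5.2 Cartesian lines in MRI

Let $X$ be the square matrix of tensor Haar coefficients of an image with $n$ pixels. The $k$-th vertical line in frequency space is $\phi X\phi_{k,:}^{\mathsf T}$. Multiplying it by $\phi^*$ gives one isolated measurement of each row of $X$, and preserves the norm of the noise.

Suppose that each row has at most $s_l$ nonzero entries at level $l$, and put $s=\sum_ls_l$. Theorem 3.3 is uniform, so it applies to all rows at once. Summing the squared errors shows that $O(s\ln(2s)\ln n)$ lines recover every such image with error at most $2^{-t}\|X\|_{\rm Fro}+7\|e\|_2$. The corresponding result in [ABB] uses order $s\ln^2n$ lines for one image with random signs.

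### 5.3 Function approximation

Fix $f\in L^2(\mu)$ and an isotropic ensemble (2). Observe $y_i=f(t_i)/\sqrt{m\pi(t_i)}$. Let $P_S$ be the orthogonal projection onto the span of $(\varphi_j)_{j\in S}$.

If $f_x=P_Sf$, then $\mathbb E\|y-Ax\|_2^2\le\|f-P_Sf\|^2$. Under (5), Theorem 3.3 and Markov's inequality give, with probability at least $1-\varepsilon-\tau^{-2}$,
$$\|f-f_{x^t}\|\le(1+7\tau)\min_{\Lambda(S,F)\le\Lambda}\|f-P_Sf\|+2^{-t}\|f\|.$$
This is the near-optimality of weighted least squares [CM], attained on the best admissible index set without knowing that set.

To make the linear program finite, average $\pi$ with $n^{-1}\sum_j|\varphi_j|^2$. This at most doubles each $\Lambda(S,F)$ and ensures $\|a\|_2^2\le2n$. Draw a pool of $Cn\ln(2n/\varepsilon)$ points without evaluating $f$. By the matrix Chernoff inequality, its covariance is within $1/100$ of the identity with probability $1-\varepsilon$. Now take $F$ uniform on the pool. Theorem 3.1 with $\delta=1/20$ gives inequality (12) below, which is all that the proof of (6) uses.

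The gain over coherence bounds can be polynomial even for plain sparsity. The Hermite functions $\psi_0,\dots,\psi_{n-1}$ satisfy
$$\psi_j(t)^2\lesssim\big((2j+1)^{1/3}+|2j+1-t^2|\big)^{-1/2},$$
and $\psi_j(t)^2\lesssim e^{-ct^2}$ for $t^2\ge4j+2$ [AW]. For $s$-sparse expansions, these estimates bound the usual coherence quantity $s\int\max_j\psi_j^2$ by $Csn^{1/3}$. That bound exceeds $n$ once $s>n^{2/3}$. The same estimates give $K(t)\lesssim\sum_{r\le s}r^{-1/2}\lesssim\sqrt s$, and hence $\kappa\lesssim\sqrt{sn}$.

## 6 Conclusions

For isolated measurements, the quantity that governs least squares on a known support also governs efficient uniform recovery on unknown supports. The model enters only through the choice of sampling density.

For general blocks, Proposition 3.5 shows that further logarithms are unavoidable. Whether some fixed power of $\ln n$ always suffices remains open.

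## Appendix A. Proof of the main results

In Sections A.1 and A.2, the vectors $a_1,\dots,a_m\in\mathbb R^n$ and an integer $J\ge1$ are fixed. Let $X$ be the set of $x\in\mathbb R^n$ such that
$$\sum_j|x_j|\Big(\sum_i\nu_ia_{ij}^2\Big)^{1/2}\le1\quad\text{for every probability vector }\nu.\tag{7}$$
In particular, $|a_i^{\mathsf T}x|\le1$ on $X$. Put
$$\eta_k=2^{-k},\qquad \mathcal G=\{2^r:r\in\mathbb Z,\ \tfrac18\le2^r<2n\},\qquad L=C_0(\ln(2n)+J).$$
The universal constant $C_0\ge1$ is chosen so that
$$2n|\mathcal G|(1+101\cdot2^JL)\le e^L.\tag{8}$$
Let $\mathcal M$ be the set of finite multisets of elements of $[m]\times\{\pm1\}$.

### A.1 Short descriptions of the measurements

**Lemma A.1.** There are maps $p^k:\mathcal M^k\to\mathbb R^m$, $1\le k\le J$, with the following property. For every $x\in X$ there exist $M_1,\dots,M_J\in\mathcal M$ such that
$$|a_i^{\mathsf T}x-p_i^k(M_1,\dots,M_k)|\le\eta_k\ \text{ for all }i,k,\qquad\sum_k\eta_k^2|M_k|\le100L.$$

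*Proof.* Delete the coordinates on which all $a_i$ vanish. Rescale the others so that $\max_i|a_{ij}|=1$, and rescale $x$ inversely. Then (7) gives $|x_j|\le1$.

**Step 1: the potential.** For a real vector $\theta$ and a nonnegative vector $V$, set
$$\Psi(\theta,V)=\frac1{n|\mathcal G|}\sum_j\sum_{\lambda\in\mathcal G}\cosh(\lambda\theta_j)\,e^{-\lambda^2V_j/2}.$$
Thus $\Psi\ge0$ and $\Psi(0,0)\le1$. Given a state $(\theta,V)$, an index $i$ and a step $\eta$, define
$$\Psi_\pm=\Psi(\theta\pm\eta a_i,\,V+\eta^2a_i^2),\qquad p_i=\frac{\Psi_+-\Psi_-}{2\eta}.$$
We have $\cosh(u+v)+\cosh(u-v)=2\cosh u\cosh v$ and $\cosh v\le e^{v^2/2}$. It follows that $\frac12(\Psi_++\Psi_-)\le\Psi(\theta,V)$, and so
$$\Psi_\sigma\le\Psi(\theta,V)+\sigma\eta p_i\qquad(\sigma=\pm1).\tag{9}$$

**Step 2: the descent.** Fix $x\in X$ and start at $(0,0)$. Perform stages $k=1,\dots,J$, using $\eta=\eta_k$ in stage $k$. As long as some pair $(i,\sigma)$ satisfies $\sigma(a_i^{\mathsf T}x-p_i)>\eta$, add that pair to $M_k$ and move to the state
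$$(\theta+\sigma\eta a_i,\ V+\eta^2a_i^2).$$
The state at the end of stage $k$ depends only on the multisets $M_1,\dots,M_k$. Define $p^k$ as the vector $(p_i)$ computed at that state with step $\eta_k$. The required accuracy is exactly the stopping condition.

Let $T$ be the sum of $\eta^2$ over all moves made so far. By (9), each move changes $\Psi$ by at most $\sigma\eta a_i^{\mathsf T}x-\eta^2$. Summing over the moves gives
$$\Psi(\theta,V)+T\le1+\theta^{\mathsf T}x.\tag{10}$$

**Step 3: the budget.** Suppose that $T$ exceeds $100L$, and consider the first time it does. Then $T\le101L$. Every step is at least $2^{-J}$, so $\theta^{\mathsf T}x\le\sum\eta\le2^JT$. From (8), (10) and $\cosh u\ge e^{|u|}/2$, we obtain
$$|\theta_j|\le\frac{\lambda V_j}2+\frac L\lambda\qquad\text{for all }j\text{ and all }\lambda\in\mathcal G.$$
Since $V_j\le T$, the number $\lambda_*=\sqrt{2L/V_j}$, possibly infinite, exceeds $1/8$. Take the largest $\lambda\in\mathcal G$ with $\lambda\le\lambda_*$. Either $\lambda\ge\lambda_*/2$ or $\lambda\ge n$. In both cases,
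$$|\theta_j|\le3\sqrt{LV_j}+L/n.$$

Now $V/T=\sum_i\nu_ia_i^2$ for a probability vector $\nu$. Hence (7) gives $\sum_j|x_j|\sqrt{V_j}\le\sqrt T$. Substituting in (10),
$$T\le1+3\sqrt{LT}+L<33L,$$
a contradiction. Thus $T\le100L$ throughout. Each move adds at least $4^{-J}$ to $T$, so every stage terminates. ∎

### A.2 A Rademacher estimate

**Lemma A.2.** Let $m\ge L$, $0<\gamma\le1/8$ and $X_0\subset X$. Put $Q=\sup_{x\in X_0}\sum_i(a_i^{\mathsf T}x)^2$. For independent uniform signs $\xi_i$,
$$\mathbb E\sup_{x\in X_0}\Big|\sum_i\xi_i(a_i^{\mathsf T}x)^2\Big|\lesssim\gamma Q+\frac{m4^{-J}}\gamma+\sqrt{QL\ln\frac1\gamma\,\ln\frac{2m}L}.$$

*Proof.* Fix $x\in X_0$, write $f_i=a_i^{\mathsf T}x$, and take the description given by Lemma A.1.

**Step 1: a stopped chain.** Set $u^0=0$. Let $u_i^k=p_i^k$ if $|p_i^k|>2\eta_k$, and $u_i^k=0$ otherwise. Then
$$|u_i^k-f_i|\le3\eta_k,\qquad|u_i^k|\le2|f_i|,\qquad u_i^k\ne0\ \Rightarrow\ |f_i|>\eta_k.$$
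Let $\tau_i$ be the first $k$ with $|u_i^k|\ge\eta_k/\gamma$, and put $\tau_i=J$ if there is none. Define
$$d_i^k=\big((u_i^k)^2-(u_i^{k-1})^2\big)\mathbf 1_{\{k\le\tau_i\}}.$$
The vector $d^k$ is a function of $M_1,\dots,M_k$ alone, and $\sum_kd_i^k=(u_i^{\tau_i})^2$.

We have $|f_i^2-(u_i^{\tau_i})^2|\le9\eta_{\tau_i}|f_i|$. If the threshold was reached, then $\eta_{\tau_i}\le2\gamma|f_i|$. Otherwise $\eta_{\tau_i}=2^{-J}$. In both cases,
$$\Big|f_i^2-\sum_kd_i^k\Big|\le18\gamma f_i^2+5\cdot4^{-J}/\gamma.$$
Summing over $i$ accounts for the first two terms of the claimed bound.

Next, $|d_i^k|\le36\eta_k|f_i|$. If $d_i^k\ne0$, then one of $u_i^k,u_i^{k-1}$ is nonzero, and $|u_i^{k-1}|<2\eta_k/\gamma$. This forces $\eta_k<|f_i|\le3\eta_k/\gamma$, which holds for $O(\ln(1/\gamma))$ values of $k$. Therefore
$$\sum_k\eta_k^{-2}\|d^k\|_2^2\lesssim Q\ln(1/\gamma).\tag{11}$$

**Step 2: a weighted union bound.** Let $\beta=L/(2m)\le1/2$. Independent geometric multiplicities define a probability distribution on $\mathcal M$, namely $P(M)=(1-\beta)^{2m}\beta^{|M|}$. It satisfies
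$$-\ln P(M)\le2L+|M|\ln(2m/L).$$
Put $c_k=-\sum_{l\le k}\ln P(M_l)$, and let $v>0$. Apply Hoeffding's inequality and sum over all $k$ and all tuples $(M_1,\dots,M_k)$. With probability at least $1-2e^{-v}$, all of them satisfy
$$|\xi^{\mathsf T}d^k|\le\|d^k\|_2\sqrt{2(c_k+k+v)}.$$
Since $\sum_{k\ge l}\eta_k^2\le\frac43\eta_l^2$, the budget in Lemma A.1 gives
$$\sum_k\eta_k^2(c_k+k+v)\lesssim L\ln(2m/L)+v.$$
By (11) and the Cauchy–Schwarz inequality, on this event every $x\in X_0$ satisfies
$$\sum_k|\xi^{\mathsf T}d^k|\lesssim\sqrt{Q\ln(1/\gamma)\big(L\ln(2m/L)+v\big)}.$$
Integrating the tail bound completes the proof. ∎

### A.3 Proof of Theorem 3.1

By homogeneity, it suffices to bound the deviation by $\delta$ on
$$\mathcal K=\{x:N_F(x)\le\sqrt\Lambda,\ \mathbb E|a^*x|^2\le1\}.$$

We first reduce to real scalars. The real and imaginary parts of $a^*x$ are the inner products of $(\operatorname{Re}a,\operatorname{Im}a)$ with $(\operatorname{Re}x,\operatorname{Im}x)$ and $(\operatorname{Im}x,-\operatorname{Re}x)$. By Cauchy–Schwarz in each pair of coordinates, both vectors belong to the set $\mathcal K$ of this real ensemble. So the real case, with $2n$ and $\delta/2$, implies the complex case.

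Define
$$D=\mathbb E\sup_{x\in\mathcal K}\big|\|Ax\|_2^2-\mathbb E(a^{\mathsf T}x)^2\big|,\qquad q=\sup_{x\in\mathcal K}\|Ax\|_2^2.$$
Then $D\le\Lambda$ and $\mathbb Eq\le1+D$. Choose $\gamma=c\delta$ and $J=\lceil\log_2(\sqrt\Lambda/\gamma)\rceil$, so that $L\lesssim\ln(2n\Lambda/\delta)$. For $C$ large enough, (4) ensures $m\ge L$ and
$$\frac{\Lambda L}m\ln\frac1\gamma\,\ln\frac{2m}L\le\gamma^2.$$

Symmetrize and condition on the sample. Apply Lemma A.2 to $X_0=\mathcal K/\sqrt\Lambda$, for which $Q=mq/\Lambda$. This yields
$$D\le C_1\,\mathbb E\big(\gamma q+\gamma+\gamma\sqrt q\big)\le3C_1\gamma(1+D),$$
where $C_1$ does not depend on $c$. For $c$ small enough, $D\le\delta/2$.

Finally, we use Bousquet's form of Talagrand's inequality [FR, Theorem 8.42]. Let $Z=\sup_g|\sum_ig(a_i)|$, where $g$ ranges over a countable class of centered functions with $|g|\le b$ and $m\mathbb Eg^2\le\sigma^2$. Then
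$$\mathbb P(Z\ge\mathbb EZ+v)\le\exp\Big(-\frac{v^2}{2\sigma^2+4b\,\mathbb EZ+2bv/3}\Big).$$
Take $g=(a^{\mathsf T}x)^2-\mathbb E(a^{\mathsf T}x)^2$, with $x$ in a countable dense subset of $\mathcal K$. We may use $b=\Lambda$, $\sigma^2=m\Lambda$ and $v=m\delta/2$. The failure probability is at most $\exp(-cm\delta^2/\Lambda)\le\varepsilon$. ∎

### A.4 Proof of Theorem 3.3

Apply Theorem 3.1 with $3\Lambda$ and $\delta=1/14$. Writing $E=\mathrm{Id}-A^*A$, we obtain
$$|h^*Eh|\le\tfrac1{14}\max\{\|h\|_2^2,\ N_F(h)^2/(3\Lambda)\}\quad\text{for all }h.\tag{12}$$
The rest of the proof is deterministic.

The set $\mathcal B=\{h:\|h\|_2\le1,\ N_F(h)\le\sqrt{3\Lambda}\}$ is convex and invariant under multiplication by unimodular scalars. Applying (12) to $(h\pm g)/2$ gives $|h^*Eg|\le1/7$ for $h,g\in\mathcal B$.

Define the seminorm
$$r(v)=\max_{w\in W_\Lambda}\|\sqrt w\,v\|_2.$$
By (3), $r(v)\le\sup_{h\in\mathcal B}|h^*v|$.

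First suppose that $x$ is supported in a $\Lambda$-admissible set $S$. In the algorithm $\mathbf 1_T\le2w$, so every iterate has $2\Lambda$-admissible support. Hence $x^t-x$ has $3\Lambda$-admissible support. Since $z-x=E(x^t-x)+A^*e$, we get
$$\rho:=r(z-x)\le\tfrac17\|x^t-x\|_2+\sqrt{15/14}\,\|e\|_2.$$

The vector $\mathbf 1_S$ is feasible for the linear program. Optimality of $w$ therefore gives
$$\tfrac12\|z_{S\setminus T}\|_2^2\le\sum_{j\in S}(1-w_j)|z_j|^2\le\sum_{j\notin S}w_j|z_j|^2\le\rho^2.$$
Also $\|(z-x)_{S\cup T}\|_2^2\le3\rho^2$. From $x^{t+1}-x=(z-x)_{S\cup T}-z_{S\setminus T}$, it follows that
$$\|x^{t+1}-x\|_2\le(\sqrt3+\sqrt2)\rho\le\tfrac12\|x^t-x\|_2+\tfrac72\|e\|_2.$$
Thus $\|x^t-x\|_2\le2^{-t}\|x\|_2+7\|e\|_2$.

For general $x$, apply this bound to $x_S$ with noise $e+Ax_{S^c}$. By (12),
$$\|Ax_{S^c}\|_2\le\sqrt{15/14}\,\Big(\|x_{S^c}\|_2+\frac{N_F(x_{S^c})}{\sqrt{3\Lambda}}\Big).$$
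The triangle inequality gives (6). ∎

## Appendix B. Proofs of Section 3.3

### B.1 Proof of Proposition 3.4

Let $H$ be an $s\times s$ Hadamard matrix and let $R=s^4$. Draw independently a uniform label $g\in[s]$ and uniform sign vectors $\xi,\xi'\in\{\pm1\}^R$. The vector $a$ has two groups of coordinates:
$$a_{(h,k)}=\sqrt s\,\mathbf 1_{\{g=h\}}\xi_k,\qquad a_{(h,k)'}=H_{gh}\xi'_k\qquad(h\in[s],\ k\in[R]).$$
It is isotropic. Failure persists when rows are removed, so we take the largest $m$ allowed in each statement.

Fix the weights. For each $g$, let $I_g$ consist of the $R/2$ indices $k$ for which $(g,k)$ has the smallest weights. Let $\alpha_g$ be the largest of these weights. Similarly, let $I'$ consist of the $R/2$ indices $k$ for which the slice $\{(h,k)':h\in[s]\}$ has the smallest total weight. Let $\beta$ be the largest of these totals. Pick $k_g\notin I_g$ and $k_0\notin I'$.

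With probability tending to one, every label occurs at most $2m/s$ times. From the samples with label $g$, form the sign matrices $\Xi_g$ and $\Xi_g'$, whose rows are $\xi_{I_g}$ and $\xi'_{I'}$ respectively. Given such labels, each of these $2s$ matrices satisfies
$$\mathbb E\big\|\tfrac2R\Xi\Xi^{\mathsf T}-\mathrm{Id}\big\|_{\rm Fro}^2\le s^2/R.$$
So, with probability tending to one, all of them satisfy $\Xi\Xi^{\mathsf T}\succeq\frac R4\mathrm{Id}$. Every system $\Xi c=b$ with $|b_i|=\sqrt s$ then has a solution with
$$\|c\|_2^2\le8m/R,\qquad\|c\|_1\le2\sqrt m.\tag{13}$$

**First signal.** Let $x=\sum_hH_{gh}e_{(h,k_0)'}$, where the $e$'s are coordinate vectors. Its support is $s$-admissible and its weighted norm is at least $\beta$. The value $a^{\mathsf T}x$ is $\pm s$ on samples with label $g$, and zero on the others.

By (13), a vector supported on $\{g\}\times I_g$ has the same measurements and weighted norm at most $2\alpha_g\sqrt m$. Recovery therefore fails if $2\alpha_g\sqrt m<\beta$. For unit weights, $\alpha_g=1$ and $\beta=s$, which proves the first statement.

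**Second signal.** We may now assume $\alpha_g\ge\beta/(2\sqrt m)$ for all $g$. For signs $\sigma_g$, the vector $x=\sum_g\sigma_ge_{(g,k_g)}$ has $s$-admissible support. Its weighted norm is at least $s\beta/(2\sqrt m)$.

Using (13), solve $\Xi_g'c_g=b_g$, where $b_g$ lists the values $\sqrt s\,\xi_{k_g}$ over the samples with label $g$. The vector with entries
$$z_{(h,k)'}=\frac1s\sum_g\sigma_gH_{gh}c_{gk}\qquad(k\in I'),$$
and zeros elsewhere, has the same measurements as $x$. Its weighted norm, averaged over the signs, is at most
$$\frac\beta s\sum_{k\in I'}\Big(\sum_gc_{gk}^2\Big)^{1/2}\le2\beta\sqrt{m/s}.$$
This is smaller than $s\beta/(2\sqrt m)$ when $m<s^{3/2}/4$. Recovery therefore fails for some choice of signs. ∎

### B.2 Proof of Proposition 3.5

Index the coordinates by $(z,b)\in\mathbb F_2^\ell\times\mathbb F_2^\ell$. For independent uniform $u,v\in\mathbb F_2^\ell$ and $c\in\mathbb F_2$, define
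$$(Bx)_z=\frac1{\sqrt2}\sum_b(-1)^{v\cdot b}\big(x_{z+u,b}-(-1)^cx_{z,b}\big).$$
Averaging over $c$ and then over $v$ gives $\mathbb E\|Bx\|_2^2=\|x\|_2^2$.

For $Q\in\mathbb F_2^{\ell\times\ell}$, let $S=\{(z,Qz):z\in\mathbb F_2^\ell\}$. Then $\sqrt2B_S$ is a difference of two signed permutation matrices, so $\|B_S\|_{2\to2}^2\le2$. Moreover, $B\mathbf 1_S=0$ whenever $v^{\mathsf T}Qu=c$.

Let $Y$ count the matrices $Q$ that satisfy this equation for all $m$ blocks. For a uniform $\Delta\in\mathbb F_2^{\ell\times\ell}$,
$$\frac{\mathbb EY^2}{(\mathbb EY)^2}=\mathbb E\big(1+2^{-\operatorname{rank}\Delta}\big)^m.$$
If $\operatorname{rank}\Delta\le\ell/2$, then some $\ell/2$ columns span the others. This has probability at most $2^{\ell-\ell^2/4}$. The ratio is therefore at most $(1+2^{-\ell/2})^m+2^{m+\ell-\ell^2/4}$, which tends to one for $m\le\ell^2/8$. Hence $\mathbb P(Y>0)\to1$. ∎

## Appendix C. Proof of Theorem 4.1

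For the first statement, choose a set $G$ allowed in the definition of $\kappa_\alpha$, with $Z:=\int_GK\,d\mu\le\kappa_\alpha+1$. Take $\pi=K\mathbf 1_G/Z$. Every $S\in\mathcal S$ is then $Z$-admissible. For $x\in\Sigma$, the function $f_x$ vanishes where $K$ does, so
$$\alpha\|x\|_2^2\le\mathbb E|a^*x|^2=\int_G|f_x|^2d\mu\le\|x\|_2^2.$$
Theorem 3.1 and (3) give the claim.

For the second statement, let $G=\{K\le2m\pi\}$, so that $\int_GK\,d\mu\le2m$. The assumed upper bound forces $\|(a_i)_S\|_2^2\le2m$ for all $i$ and all $S\in\mathcal S$. On the good event, all sample points therefore lie in $G$. For each $x\in\Sigma$,
$$\int_G|f_x|^2d\mu\ge\mathbb E\,\frac1m\sum_i\mathbf 1_G(t_i)\frac{|f_x(t_i)|^2}{\pi(t_i)}\ge(1-\varepsilon)\alpha\|x\|_2^2.$$
Thus $\kappa_{\alpha(1-\varepsilon)}\le2m$. ∎
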